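\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmTwo}{Theorem 2}
\newtheorem*{ThmThree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Twisted group algebras over imperfect fields]{Twisted group algebras over imperfect fields determine metabelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

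\begin{abstract}
We prove that a finite metabelian $p$-group is determined up to isomorphism by its twisted group algebras over any sufficiently imperfect field of characteristic $p$. The corresponding statement for ordinary group algebras is false for $p=2$. For an arbitrary $p$-group we show that, after adjoining the algebraic closure of the prime field, these twisted algebras carry exactly the same information as the modular group algebra together with its grading by the abelianization.

We also solve a problem of Margolis and Schnabel. For each $n$ we give an explicit finite list of fields such that two groups of order $n$ which have the same twisted group algebras over these fields have the same twisted group algebras over every field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, $F$ a field and $\alpha\in Z^2(G,F^*)$ a cocycle for the trivial action. The twisted group algebra $F^\alpha G$ has an $F$-basis $\{u_g\}_{g\in G}$ with $u_gu_h=\alpha(g,h)u_{gh}$. Up to isomorphism it depends only on the class $[\alpha]\in H^2(G,F^*)$. Throughout, isomorphisms of $F$-algebras are $F$-linear. Margolis and Schnabel \cite{MS18} introduced the following relation.

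\begin{definition}
We write $G\sim_F H$ if there is a group isomorphism $\psi\colon H^2(G,F^*)\to H^2(H,F^*)$ such that $F^\alpha G\cong F^{\psi(\alpha)}H$ for all $[\alpha]\in H^2(G,F^*)$. We then say that $\psi$ \emph{realizes} the relation.
\end{definition}

Their \emph{twisted group ring isomorphism problem} (TGRIP) asks when $G\sim_FH$ forces $G\cong H$. It has been studied over the complex numbers in \cite{MS18,KKS,HKS,HS} and over other fields in \cite{MS20,MS20b}, mainly for semisimple algebras and for particular families of groups.

The model for a general positive answer is Whitcomb's theorem that a finite metabelian group is determined by its integral group ring \cite{Whi}. Ordinary group algebras over fields admit no such theorem, even for $p$-groups in characteristic $p$, which is the setting of the modular isomorphism problem (MIP). Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found non-isomorphic $2$-generated metabelian $2$-groups with isomorphic group algebras over $\F_2$, and further such pairs appear in \cite{MSak}. For odd $p$ the (MIP) is open, to our knowledge even for metabelian groups. Positive answers are known under additional restrictions, for instance for groups of class two with elementary abelian derived subgroup \cite{San89}; see \cite{Mar} for a survey and \cite{Tuz} for recent progress.

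If $G$ is a $p$-group and $F$ is perfect of characteristic $p$, then $H^2(G,F^*)=1$ and the (TGRIP) is just the (MIP). For this reason Margolis and Schnabel proposed $p$-groups as candidates for non-isomorphic groups which are related over every field \cite[Problem 1.3 and Remark 7.4]{MS20b}. Our main result shows that imperfect fields change the picture: over them Whitcomb's theorem has an analogue for every prime. We write $F^p$ for the subfield of $p$-th powers and $O^p(G)$ for the smallest normal subgroup of $p$-power index.

\begin{ThmOne}
Let $G$ and $H$ be finite groups and let $F$ be a field of characteristic $p$ with $[F:F^p]\ge |G:G'G^p|$. If $G\sim_FH$, then
\[
G/G''O^p(G)\cong H/H''O^p(H).
\]
In particular, if $G$ is a metabelian $p$-group, then $G\sim_FH$ implies $G\cong H$.
\end{ThmOne}

Thus the single field $\F_p(t_1,t_2,\ldots)$ separates all metabelian $p$-groups, among them all $p$-groups of class at most three. The counterexamples of \cite{GMR} are already separated by $\F_2(t_1,t_2)$. It also follows that nilpotent metabelian groups are determined by their twisted group algebras (Corollary~\ref{cor:nilpotent}).

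Theorem 1 rests on a description of what twisting adds to the modular group algebra of an arbitrary $p$-group. For a field $k$, the algebra $kG$ is graded by $G/G'$, the homogeneous components being the spans of the cosets of $G'$. We call an isomorphism $kG\to kH$ \emph{graded} if it respects these gradings under some identification of $G/G'$ with $H/H'$.

\begin{ThmTwo}
Let $G$ and $H$ be finite $p$-groups and let $F$ be a field of characteristic $p$ with $[F:F^p]\ge|G:\Phi(G)|$. If $G\sim_FH$, then there is a graded isomorphism $\overline{\F}_pG\cong\overline{\F}_pH$. The converse holds if $F$ contains $\overline{\F}_p$.
\end{ThmTwo}

The same methods answer a second question. For ordinary group algebras, an isomorphism over $\Q$ gives one over every field whose characteristic does not divide the group order; see \cite{GR} for a reduction theorem covering all fields. The twisted analogue of the first statement is false \cite[Theorem 2]{MS20b}. This led to the following problem.

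\begin{problem}[{\cite[Problem 1.4]{MS20b}}]\label{prob:test}
Given finite groups $G$ and $H$, find finitely many fields such that the relation $G\sim H$ over these fields implies it over all fields.
\end{problem}

We show that such fields can be chosen to depend only on the order. Let $\zeta_m$ denote a primitive $m$-th root of unity.

\begin{ThmThree}
Let $G$ and $H$ be groups of order $n$. Assume that $G\sim_KH$ for each of the finitely many fields
\[
K=\Q(\zeta_m)(t_1,t_2,\ldots)\quad\text{and}\quad K=\F_p(\zeta_m)(t_1,t_2,\ldots),
\]
where $m$ runs over the divisors of $n$ and $p$ over the prime divisors of $n$ which do not divide $m$. Then $G\sim_FH$ for every field $F$. If the characteristic of $F$ does not divide $n$, only the fields of characteristic $0$ in the list are needed.
\end{ThmThree}

The paper is arranged as follows. In \S\ref{sec:prelim} we fix notation and prove some auxiliary lemmas. In \S\ref{sec:rigid} we show that the abstract isomorphism $\psi$ is induced, on generic classes, by an isomorphism of abelianizations. In \S\ref{sec:graded} we combine this with a fixed point argument to prove Theorem 2. In \S\ref{sec:main} we construct an equivariant retraction of the normalized units of a modular abelian group algebra onto the group and deduce Theorem 1. Theorem 3 is proved in \S\ref{sec:test}.

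\section{Preliminaries}\label{sec:prelim}

All abstract groups denoted by $G$ and $H$ are finite. Note that $G\sim_FH$ implies $FG\cong FH$, and so $|G|=|H|$.

\subsection{The second cohomology group}
Let $M(G)=H_2(G,\Z)$, a finite group annihilated by $|G|$. By the universal coefficient theorem there is a cocycle $c\in Z^2(G,M(G))$ whose class induces the identity of $M(G)$. We fix such a cocycle and identify $\gamma\in\Hom(M(G),F^*)$ with the cocycle $\gamma\circ c$. This gives a decomposition
\begin{equation}\label{eq:uct}
H^2(G,F^*)=\Ext(G/G',F^*)\times\Hom(M(G),F^*),
\end{equation}
compatible with field extensions, in which the first factor is embedded by inflation.

For a finite abelian group $Q$ put $Q^\vee=\Ext(Q,\Z)$. This is a duality on finite abelian groups, and $\Ext(Q,F^*)=Q^\vee\otimes F^*$. Let $Q=G/G'$ and choose a basis $q_1,\ldots,q_d$ of $Q$, with orders $n_1,\ldots,n_d$ and dual basis $\varepsilon_1,\ldots,\varepsilon_d$. Write the image of $g\in G$ as $\bar g=\prod q_i^{e_i(g)}$ with $0\le e_i(g)<n_i$. For $\lambda\in(F^*)^d$ set
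\begin{equation}\label{eq:alpha}
\alpha_\lambda(g,h)=\prod_{i=1}^d\lambda_i^{(e_i(g)+e_i(h)-e_i(gh))/n_i}.
\end{equation}
The class of this cocycle is the product of the $\varepsilon_i\otimes\lambda_i$, and $\lambda\mapsto[\alpha_\lambda]$ induces an isomorphism $\prod_i F^*/(F^*)^{n_i}\cong\Ext(Q,F^*)$. Once $H/H'$ has been identified with $Q$, we write $\beta_\lambda$ for the cocycle of $H$ given by the same formula.

\subsection{Splitting fields}
An extension field $L$ of $F$ \emph{splits} $[\alpha]$ if $[\alpha]$ becomes trivial in $H^2(G,L^*)$.

\begin{lemma}\label{lem:split}
Let $\psi$ realize $G\sim_FH$. Then $[\alpha]$ and $\psi([\alpha])$ are split by the same fields. In particular, $\psi$ maps $\Ext(G/G',F^*)$ onto $\Ext(H/H',F^*)$.
\end{lemma}

\begin{proof}
An $F$-algebra homomorphism $F^\alpha G\to L$ is the same as a function $G\to L^*$ with coboundary $\alpha$. So whether $L$ splits $[\alpha]$ depends only on the algebra $F^\alpha G$. By \eqref{eq:uct}, the classes split by an algebraic closure of $F$ are exactly those in $\Ext(G/G',F^*)$.
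\end{proof}

The last assertion is contained in \cite[\S2.3]{MS20b} in the semisimple case. The next lemma reduces Theorem 1 to $p$-groups.

\begin{lemma}\label{lem:pquotient}
If $F$ has characteristic $p$ and $G\sim_FH$, then $G/O^p(G)\sim_FH/O^p(H)$.
\end{lemma}

\begin{proof}
Put $P=G/O^p(G)$. Since $F^*$ has no $p$-torsion, \eqref{eq:uct} shows that inflation identifies $H^2(P,F^*)=\Ext(P/P',F^*)$ with the $p$-primary part of $H^2(G,F^*)$. So it suffices to recover $F^\alpha P$ from the algebra $F^\alpha G$, where $\alpha$ is a normalized cocycle inflated from $P$.

The perfect closure $E$ of $F$ splits every class in $H^2(P,F^*)$, so there is an $F$-algebra homomorphism $\pi\colon F^\alpha G\to F^\alpha P\to E$. Any other homomorphism $F^\alpha G\to E$ differs from $\pi$ by a linear character $\chi\colon G\to E^*$. The roots of unity of $E$ lie in $F$, so $u_g\mapsto\chi(g)u_g$ is an automorphism of $F^\alpha G$. Hence the ideal $\mathfrak m=\ker\pi$ is determined by the algebra up to automorphisms.

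As $E^\alpha P\cong EP$ is local, the image of $\mathfrak m$ in $F^\alpha P$ is nilpotent. On the other hand, the kernel of $F^\alpha G\to F^\alpha P$ is generated by the augmentation ideal $I$ of the subalgebra $F[O^p(G)]$. We have $I\subseteq\mathfrak m$, and $I=I^2$ because $O^p(G)$ has no quotient of order $p$. Therefore $F^\alpha P=F^\alpha G/\bigcap_j\mathfrak m^j$.
\end{proof}

\subsection{A fixed point lemma}
Let $k$ be algebraically closed of characteristic $p$, let $Q$ be a finite abelian group and let $D=\operatorname{Spec}kQ$ be the dual group scheme. It is not reduced when $p$ divides $|Q|$. An action of $D$ on an affine scheme $X$ is a $Q$-grading of $k[X]$. A closed subscheme is $D$-stable if its ideal is graded, and a $k$-point is fixed if all homogeneous functions of non-trivial degree vanish at it. The kernel of a graded homomorphism is graded. Hence, if $f$ is an equivariant morphism from a reduced affine scheme, the closure of its image, with the reduced structure, is $D$-stable.

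The following is a form of the conjugacy theorem for complements in \cite[Exp.~XVII, Th\'eor\`eme 5.1.1]{SGA3}. We include a proof.

\begin{lemma}\label{lem:fixed}
Let $D$ act by automorphisms on a smooth connected unipotent $k$-group $U$, and compatibly on a $U$-torsor $X$. Then $X$ has a $k$-point fixed by $D$.
\end{lemma}

\begin{proof}
We use induction on $\dim U$. Suppose that $1\ne N\ne U$ is a smooth connected normal $D$-stable subgroup. Then we first find a fixed point of $X/N$ and afterwards one in the fibre above it, which is an $N$-torsor. The derived subgroup of $U$ is $D$-stable, and so is $pU$ if $U$ is commutative. We may therefore assume that $U$ is commutative and killed by $p$, so that $U\cong\mathbb G_a^r$.

Let $M$ be the space of those $f\in k[X]$ for which $f(xu)-f(x)$ does not depend on $x$. It is a graded subspace, and a left module over the twisted polynomial ring $k[\mathsf F]$, where $\mathsf Ff=f^p$. After choosing an origin we have $k[X]=k[x_1,\ldots,x_r]$, and $M$ consists of the sums of a constant and an additive polynomial. So $M=k\oplus\bigoplus_ik[\mathsf F]x_i$, and the $k$-points of $X$ correspond to the $k[\mathsf F]$-linear retractions $M\to k$. Since $M$ generates $k[X]$, a point is fixed if its retraction kills $N_0=\bigoplus_{q\ne1}M_q$.

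Define an increasing sequence of graded subspaces by $N_{j+1}=N_0+\mathsf FN_j$. Suppose $1\in N_{j+1}$. Taking components of trivial degree gives $1=f^p$ with $f\in N_j$. Since $k[X]$ is reduced, $f=1$. As $1\notin N_0$, it follows that the submodule $N=\bigcup_jN_j$ meets $k$ trivially. Finally, $k$ is algebraically closed, so it is a divisible, hence injective, module over the principal ideal ring $k[\mathsf F]$. Thus the projection $k\oplus N\to k$ extends to $M$.
\end{proof}

\section{Rigidity of isomorphisms of cohomology groups}\label{sec:rigid}

The definition of $\sim_K$ places no naturality condition on $\psi$. We show that over a sufficiently large field it is nevertheless natural on generic classes.

\begin{definition}
A subset $T\subseteq K^*$ is \emph{$n$-free} if, for all distinct $x,y\in T$ and every divisor $m$ of $n$, the algebra $K[X,Y]/(X^m-x,Y^m-y)$ is a field whose $n$-th roots of unity lie in $K$.
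\end{definition}

We need two examples. The variables of a rational function field over a field $k$ form an $n$-free set for every $n$, since adjoining roots of variables gives another rational function field over $k$. If $K$ has characteristic $p$ and $n$ is a power of $p$, then every $p$-independent subset of $K$ is $n$-free.

\begin{proposition}\label{prop:rigid}
Let $|G|=n$, let $\psi$ realize $G\sim_KH$, and let $T\subseteq K^*$ be $n$-free with $|T|\ge2$. Then $G/G'$ and $H/H'$ can be identified in such a way that
\[
\psi([\alpha_\lambda])=[\beta_\lambda]\quad\text{for all }\lambda\in T^d.
\]
\end{proposition}

\begin{proof}
Put $Q=G/G'$ and $R=H/H'$. By Lemma~\ref{lem:split}, $\psi$ restricts to an isomorphism $Q^\vee\otimes K^*\to R^\vee\otimes K^*$. A basis of $R$ identifies the target with a product of groups $K^*/(K^*)^r$, where $r\mid n$.

Let $\varepsilon\in Q^\vee$ have order $m$ and let $x,y\in T$ be distinct. Consider the field $K(X,Y)$ with $X^m=x$ and $Y^m=y$. It has the $K$-basis $X^aY^b$, $0\le a,b<m$. Fix one factor $K^*/(K^*)^r$, and let $\xi,\upsilon\in K^*$ represent the components of $\psi(\varepsilon\otimes x)$ and $\psi(\varepsilon\otimes y)$ in it. Then $\xi\upsilon$ represents the component of $\psi(\varepsilon\otimes xy)$.

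The classes $\varepsilon\otimes x$, $\varepsilon\otimes y$ and $\varepsilon\otimes xy$ are split by $K(X)$, $K(Y)$ and $K(XY)$, respectively. By Lemma~\ref{lem:split} we can write
\[
\xi=v^r,\qquad\upsilon=w^r,\qquad\xi\upsilon=z^r
\]
with $v\in K(X)$, $w\in K(Y)$ and $z\in K(XY)$. The root of unity $vw/z$ lies in $K$, so $vw$ belongs to $K(XY)$, which is the span of the elements $X^aY^a$. If $v=\sum v_aX^a$ and $w=\sum w_bY^b$, this means that $v_aw_b=0$ whenever $a\ne b$. Hence $v=v_aX^a$ and $w=w_aY^a$ for one and the same $a$. Since $v^r\in K$, we have $m\mid ar$, and so
\[
\xi\equiv x^{ar/m},\qquad\upsilon\equiv y^{ar/m}\pmod{(K^*)^r}.
\]
Doing this for every factor, we obtain $\varepsilon'\in R^\vee$ with $\psi(\varepsilon\otimes x)=\varepsilon'\otimes x$ and $\psi(\varepsilon\otimes y)=\varepsilon'\otimes y$.

For $x\in T$ the map $\varepsilon'\mapsto\varepsilon'\otimes x$ is injective. Indeed, suppose $x^c\in(K^*)^r$ and take $X$ with $X^r=x$. Then $X^c$ lies in $K$ up to an $r$-th root of unity, hence lies in $K$, and $r\mid c$. Consequently there is a homomorphism $\tau\colon Q^\vee\to R^\vee$ with $\psi(\varepsilon\otimes x)=\tau(\varepsilon)\otimes x$ for all $\varepsilon$ and all $x\in T$. The same argument for $\psi^{-1}$ produces an inverse of $\tau$. The dual of $\tau$ is the required identification.
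\end{proof}

\section{Graded isomorphisms and proof of Theorem 2}\label{sec:graded}

In this section $G$ and $H$ are $p$-groups, $F$ has characteristic $p$ and $k=\overline{\F}_p$.

We begin with the converse. By \eqref{eq:uct}, every class in $H^2(G,F^*)$ is inflated from $Q=G/G'$. For such a cocycle $\alpha$, the algebra $F^\alpha G$ arises from $FG$ by multiplying the product of homogeneous elements of degrees $q$ and $q'$ by $\alpha(q,q')$. The same holds for $H$. So a graded isomorphism $FG\cong FH$ gives $G\sim_FH$.

Now assume that $G\sim_FH$ and $[F:F^p]\ge|G:\Phi(G)|=p^d$. If $d\le1$, then $FG\cong FH$ forces $H$ to be cyclic of the same order and there is nothing to prove. Let $d\ge2$ and choose $p$-independent elements $t_1,\ldots,t_d\in F$. By Proposition~\ref{prop:rigid} we can identify $G/G'=Q=H/H'$ so that $F^{\alpha_t}G\cong F^{\beta_t}H$, where $t=(t_1,\ldots,t_d)$.

\medskip
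\textbf{Step 1: An isomorphism with homogeneous entries.}
Let $K$ be the compositum of $F$ and $k$. It is separable algebraic over $F$, so the $t_i$ remain $p$-independent. Put $L=K(s_1,\ldots,s_d)$ with $s_i^{n_i}=t_i$, and write $s^{e(g)}=\prod_i s_i^{e_i(g)}$. The field $L$ is $Q$-graded, with $L_{\bar g}=Ks^{e(g)}$. By \eqref{eq:alpha}, the map $u_g\mapsto s^{e(g)}g$ embeds $K^{\alpha_t}G$ in $LG$ and induces $L\otimes_KK^{\alpha_t}G\cong LG$. The same holds for $H$. Our isomorphism therefore extends to an $L$-algebra isomorphism
\begin{equation}\label{eq:Psi}
\Psi\colon LG\to LH,\qquad\Psi(g)=\sum_{h\in H}c_{hg}\,h,\qquad c_{hg}\in L_{\bar h\bar g^{-1}}.
\end{equation}
The largest commutative quotient of $LG$ and of $LH$ is $LQ$. The automorphism of $LQ$ induced by $\Psi$ preserves the $K$-form $\bigoplus_qL_qq$, which is isomorphic to $L$ as a $K$-algebra. Since $L/K$ is purely inseparable, it has no non-trivial automorphisms. Hence $\Psi$ induces the identity on $LQ$.

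\medskip
\textbf{Step 2: A stable variety of isomorphisms.}
Identify $kG$ and $kH$ with one $Q$-graded vector space $V$, using a bijection $G\to H$ over $Q$. Then $D=\operatorname{Spec}kQ$ acts on $\GL(V)$ by conjugation, the matrix coordinate in position $(h,g)$ having degree $\bar h\bar g^{-1}$. The fixed points are the invertible graded linear maps.

By \eqref{eq:Psi}, evaluation at $\Psi$ is a graded homomorphism $k[\GL(V)]\to L$. Since $L$ is a field, its kernel is a graded prime ideal. This ideal defines an irreducible, reduced, $D$-stable closed subvariety $Y\subseteq\GL(V)$. Being multiplicative and inducing the identity on the group algebra of $Q$ are polynomial conditions over $k$, and $\Psi$ satisfies them. So every point of $Y(k)$ is an algebra isomorphism $kG\to kH$ inducing the identity on $kQ$.

\medskip
\textbf{Step 3: A fixed point.}
The set $Y^{-1}Y$ consists of automorphisms of $kG$ which induce the identity on $kQ$. Let $I$ be the augmentation ideal of $kG$, which is its radical. The kernel of $kG\to kQ$ lies in $I^2$, so these automorphisms act trivially on $I/I^2$, and hence on every $I^j/I^{j+1}$. Thus they generate a unipotent group $U$.

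The set $Y^{-1}Y$ is symmetric, contains $1$ and is the image of an irreducible variety. By \cite[Proposition 2.2]{Bor}, $U$ is therefore closed and connected, and $U=(Y^{-1}Y)^r$ for some $r$. For any $y\in Y(k)$ the coset
\[
X=yU=Y(Y^{-1}Y)^r
\]
is closed. Give $U$ and $X$ their reduced structures. They are the images of equivariant morphisms from the reduced schemes $Y^{2r}$ and $Y^{2r+1}$, so both are $D$-stable. By Lemma~\ref{lem:fixed}, $X$ contains a $k$-point fixed by $D$. This point is a graded algebra isomorphism $kG\to kH$, and Theorem 2 is proved.\hfill\qed

\section{Units of abelian group algebras and proof of Theorem 1}\label{sec:main}

For a $p$-group $A$ and a field $k$ of characteristic $p$, let $V(kA)$ be the group of units of augmentation $1$ in $kA$. An abelian $p$-group $A$ is known to be a direct factor of $V(\F_pA)$ \cite{San84}. We need a complement which is invariant under all automorphisms of $A$.

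In characteristic $0$ Whitcomb's argument uses the natural map from the augmentation ideal modulo its square to $A$. Modulo $p$ this map sees only $A/A^p$. We correct it by means of the integral logarithm of Oliver and Taylor \cite[Chapter 6]{Oli}, weighted by the orders of the group elements.

\begin{proposition}\label{prop:retraction}
Let $A$ be a finite abelian $p$-group and $k$ a finite field of characteristic $p$. There is an $\Aut(A)$-equivariant homomorphism $\rho\colon V(kA)\to A$ which is the identity on $A$.
\end{proposition}

\begin{proof}
Let $W$ be the ring of Witt vectors of $k$, with Frobenius automorphism $\sigma$, and let $I$ be the augmentation ideal of $WA$. Reduction modulo $p$ gives $V(kA)=(1+I)/(1+pI)$. We write the group $W\otimes_{\Z}A$ additively.

The $W$-linear map
\[
\omega\colon I\to W\otimes A,\qquad\omega(c(a-1))=c\otimes a,
\]
kills $I^2$. So $u\mapsto\omega(u-1)$ is a homomorphism on $1+I$. For $x\in I$ put
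\[
\ell(1+px)=\frac1p\log(1+px)=x+\sum_{j\ge2}(-1)^{j-1}\frac{p^{j-1}}{j}\,x^j.
\]
For every prime $p$, including $p=2$, the coefficients $p^{j-1}/j$ lie in $\Z_p$ and tend to $0$. Hence $\ell\colon 1+pI\to I$ is a homomorphism and $\ell(1+px)\equiv x\pmod{I^2}$. In particular
\begin{equation}\label{eq:omega}
\omega(u-1)=p\,\omega(\ell(u))\qquad(u\in1+pI).
\end{equation}

Let $\varphi$ be the ring endomorphism of $WA$ given by $\varphi(ca)=\sigma(c)a^p$. For $u\in1+I$ we have $u^p\equiv\varphi(u)\pmod{pI}$. So
\[
\Gamma\colon1+I\to I,\qquad\Gamma(u)=\ell\bigl(u^p\varphi(u)^{-1}\bigr),
\]
is a well-defined homomorphism. It vanishes on $A$, and
\begin{equation}\label{eq:Gamma}
\Gamma(u)=(p-\varphi)\ell(u)\qquad(u\in1+pI).
\end{equation}

Define an additive map $\eta\colon I\to W\otimes A$ by
\[
\eta(c(a-1))=\bigl(c+\sigma(c)+\cdots+\sigma^{r-1}(c)\bigr)\otimes a\qquad\text{if $a$ has order $p^r$.}
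\]
If $a$ has order $p^r>1$, then $a^p$ has order $p^{r-1}$, and therefore
\begin{align*}
\eta\bigl((p-\varphi)(c(a-1))\bigr)&=\Bigl(\sum_{i=0}^{r-1}\sigma^i(c)\Bigr)\otimes a^p-\Bigl(\sum_{i=1}^{r-1}\sigma^i(c)\Bigr)\otimes a^p\\
&=c\otimes a^p=p\,\omega(c(a-1)).
\end{align*}
Thus $\eta\circ(p-\varphi)=p\,\omega$ on $I$. Together with \eqref{eq:omega} and \eqref{eq:Gamma}, this shows that the homomorphism
\[
1+I\to W\otimes A,\qquad u\mapsto\omega(u-1)-\eta(\Gamma(u)),
\]
is trivial on $1+pI$. It sends $a\in A$ to $1\otimes a$. It commutes with $\Aut(A)$, because $\omega$, $\Gamma$ and $\eta$ do. To obtain $\rho$, compose it with the map $W\otimes A\to A$ induced by a $\Z_p$-linear map $W\to\Z_p$ sending $1$ to $1$.
\end{proof}

\begin{proposition}\label{prop:whitcomb}
Let $G$ and $H$ be $p$-groups. If there is a graded isomorphism $\overline{\F}_pG\cong\overline{\F}_pH$, then $G/G''\cong H/H''$.
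\end{proposition}

\begin{proof}
The isomorphism is defined over a finite field $k$; call it $\phi\colon kG\to kH$. It maps $kG'$ onto $kH'$. The kernel of $kG\to k[G/G'']$ is the ideal generated by the elements $ab-ba$ with $a,b\in kG'$, and similarly for $H$. So $\phi$ induces a graded isomorphism $k[G/G'']\to k[H/H'']$, and we may assume that $G$ and $H$ are metabelian.

Apply Proposition~\ref{prop:retraction} to $A=H'$. The group $H$ normalizes $V(kA)$ and meets it in $A$. Since $\rho$ is equivariant and fixes $A$ pointwise,
\[
\pi\colon V(kA)H\to H,\qquad\pi(vh)=\rho(v)h,
\]
is a well-defined group homomorphism. The algebras are local, so $\phi$ preserves augmentations. As it is also graded, $\phi(g)\in V(kA)h$ whenever $gG'$ corresponds to $hH'$. Hence $\theta=\pi\circ\phi|_G$ is a homomorphism $G\to H$ inducing the given isomorphism $G/G'\to H/H'$. Since $H'\le\Phi(H)$, the map $\theta$ is surjective, and since $|G|=|H|$ it is an isomorphism.
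\end{proof}

\noindent\textit{Proof of Theorem 1.}
Put $P=G/O^p(G)$ and $S=H/O^p(H)$. By Lemma~\ref{lem:pquotient} we have $P\sim_FS$, and $|P:\Phi(P)|=|G:G'G^p|$. Theorem 2 and Proposition~\ref{prop:whitcomb} give $P/P''\cong S/S''$, which is the first assertion. If $G$ is a metabelian $p$-group, then $G$ is isomorphic to a quotient of $H$, and $|G|=|H|$.\hfill\qed

\begin{corollary}\label{cor:nilpotent}
Let $G$ be nilpotent and metabelian. If $G\sim_FH$ for $F=\F_p(t_1,t_2,\ldots)$ and every prime $p$ dividing $|G|$, then $G\cong H$.
\end{corollary}

\begin{proof}
By Theorem 1, each Sylow subgroup of $G$ is a quotient of $H$. These have coprime orders, so their direct product $G$ is a quotient of $H$. Moreover $|G|=|H|$.
\end{proof}

\begin{corollary}\label{cor:GMR}
The pairs of $2$-groups in \cite{GMR} satisfy $G\sim_FH$ for every perfect field $F$ of characteristic $2$, but for no field $F$ of characteristic $2$ with $[F:F^2]\ge4$.
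\end{corollary}

\begin{proof}
These groups are $2$-generated, metabelian and non-isomorphic, and $\F_2G\cong\F_2H$. Over a perfect field of characteristic $2$ both cohomology groups are trivial. The second statement follows from Theorem 1.
\end{proof}

\section{Test fields and proof of Theorem 3}\label{sec:test}

In this section $G$ and $H$ are arbitrary groups of order $n$. We first specialize from a rational function field to an infinite field.

\begin{proposition}\label{prop:specialize}
Let $k$ be a field and $K=k(t_1,t_2,\ldots)$. Let $F\supseteq k$ be an infinite field whose $n$-th roots of unity lie in $k$. If $G\sim_KH$, then $G\sim_FH$.
\end{proposition}

\begin{proof}
The finite groups $\mathcal M_G=\Hom(M(G),k^*)$ and $\mathcal M_H=\Hom(M(H),k^*)$ do not change when $k$ is replaced by $K$ or by $F$. Let $\psi$ realize $G\sim_KH$, and identify $G/G'$ with $H/H'$ by applying Proposition~\ref{prop:rigid} to the set of variables. By Lemma~\ref{lem:split} and \eqref{eq:uct}, there are an isomorphism $\kappa\colon\mathcal M_G\to\mathcal M_H$ and tuples $\mu(\gamma)\in(K^*)^d$ such that
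\[
\psi([\gamma])=[\beta_{\mu(\gamma)}\,\kappa(\gamma)]\qquad(\gamma\in\mathcal M_G).
\]
Since $\psi$ is a homomorphism, there are $\nu_i(\gamma,\gamma')\in K^*$ with
\begin{equation}\label{eq:mu}
\mu_i(\gamma)\mu_i(\gamma')=\mu_i(\gamma\gamma')\,\nu_i(\gamma,\gamma')^{n_i}.
\end{equation}
Only finitely many variables occur in the elements $\mu_i(\gamma)$ and $\nu_i(\gamma,\gamma')$. After renumbering, we may assume that $t_1,\ldots,t_d$ are not among them. Put $t=(t_1,\ldots,t_d)$. By Proposition~\ref{prop:rigid}, for each $\gamma$ we can choose an isomorphism
\begin{equation}\label{eq:generic}
K^{\alpha_t\gamma}G\cong K^{\beta_{t\mu(\gamma)}\kappa(\gamma)}H.
\end{equation}

Let $z$ be the finite tuple of the remaining variables which occur in the $\mu_i$, the $\nu_i$ or the matrices of these isomorphisms. There are non-zero polynomials $f_0\in k[z]$ and $f\in k[t,z]$ such that the $\mu_i$ and $\nu_i$ are units of $k[z][1/f_0]$, and such that the isomorphisms \eqref{eq:generic} and their inverses are defined over $k[t^{\pm1},z][1/(f_0f)]$. As $F$ is infinite, there is a point $z_0$ over $F$ with $f_0(z_0)\ne0$ and $f(t,z_0)\ne0$ in $F[t]$. Let $\mu^0(\gamma)\in(F^*)^d$ be the value of $\mu(\gamma)$ at $z_0$. By \eqref{eq:uct} and \eqref{eq:mu}, the rule
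\[
[\alpha_\lambda\gamma]\mapsto[\beta_{\lambda\mu^0(\gamma)}\,\kappa(\gamma)]\qquad(\lambda\in(F^*)^d,\ \gamma\in\mathcal M_G)
\]
defines a group isomorphism $H^2(G,F^*)\to H^2(H,F^*)$.

Each coset $\lambda_i(F^*)^{n_i}$ is infinite. So every class in $H^2(G,F^*)$ has a representative $\alpha_\lambda\gamma$ with $f(\lambda,z_0)\ne0$. Evaluating \eqref{eq:generic} at $(\lambda,z_0)$ shows that the above isomorphism realizes $G\sim_FH$.
\end{proof}

Two lemmas deal with the remaining fields. Both use the fact that a uniquely $n$-divisible abelian group has no cohomology in positive degrees as a trivial module for $G$ or $H$. The descent in the first is a standard application of Lang's theorem; compare \cite{Liu} for ordinary group algebras.

\begin{lemma}\label{lem:finite}
Every finite field $F$ has an infinite algebraic extension $E$ such that $G\sim_EH$ implies $G\sim_FH$.
\end{lemma}

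\begin{proof}
The groups $H^2(G,F^*)$ and $H^2(H,F^*)$ are finite. For each pair of classes $[\alpha],[\beta]$, let $X_{\alpha,\beta}$ be the variety of algebra isomorphisms $\overline F^\alpha G\to\overline F^\beta H$. It is defined over $F$, and it is either empty or a torsor under the automorphism group of $\overline F^\alpha G$. Choose a prime $l>n$ which exceeds the number of connected components of each $X_{\alpha,\beta}$. With $q=|F|$, put $E=\bigcup_j\F_{q^{l^j}}$.

A prime divisor of $(q^{l^j}-1)/(q-1)$ is either $l$ or congruent to $1$ modulo $l$. So $E^*/F^*$ is uniquely $n$-divisible, and extension of scalars gives $H^2(G,F^*)\cong H^2(G,E^*)$, and likewise for $H$.

It remains to show that $X_{\alpha,\beta}$ has an $F$-point if it has an $E$-point. The Frobenius orbit of the component containing an $E$-point has length a power of $l$, and this length is smaller than $l$. So the component is defined over $F$. It is a homogeneous space under a connected algebraic group defined over $F$, and hence has an $F$-point by Lang's theorem \cite{Lan}.
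\end{proof}

\begin{lemma}\label{lem:lift}
Let $F$ have positive characteristic $l$ not dividing $n$. There is a field $E$ of characteristic $0$ such that $G\sim_EH$ implies $G\sim_FH$.
\end{lemma}

\begin{proof}
Let $W_0$ be a Cohen ring of $F$, that is, a complete discrete valuation ring with uniformizer $\pi_0=l$ and residue field $F$. Put $W_{j+1}=W_j[\pi_{j+1}]$, where $\pi_{j+1}^n=\pi_j$. These are complete discrete valuation rings with residue field $F$. Let $R$ be their union and $E$ its field of fractions.

The group $E^*/R^*\cong\Z[1/n]$ is uniquely $n$-divisible, and by Hensel's lemma so is the kernel of $R^*\to F^*$. Hence the natural maps
\[
H^2(G,F^*)\longleftarrow H^2(G,R^*)\longrightarrow H^2(G,E^*)
\]
are isomorphisms, and likewise for $H$.

Suppose that $\alpha$ and $\beta$ take values in $R^*$ and that $E^\alpha G\cong E^\beta H$. For large $j$, the cocycles and the isomorphism are defined over the field of fractions of $W_j$. The order $W_j^\alpha G$ is maximal. Indeed, if $x=\sum x_gu_g$ lies in an order containing it, then the trace $nx_g$ of $xu_g^{-1}$ in the regular representation lies in $W_j$, and $n$ is a unit. In the same way $W_j^\beta H$ is maximal. Over a complete discrete valuation ring, any two maximal orders in a separable algebra are conjugate \cite[Theorems 10.5 and 17.3]{Rei}. So $W_j^\alpha G\cong W_j^\beta H$, and reduction modulo $\pi_j$ gives the required isomorphism over $F$.
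\end{proof}

\noindent\textit{Proof of Theorem 3.}
By Lemma~\ref{lem:lift} we may assume that the characteristic of $F$ is $0$ or divides $n$, and by Lemma~\ref{lem:finite} that $F$ is infinite. Let $k$ be the subfield generated by the $n$-th roots of unity in $F$. Then $k(t_1,t_2,\ldots)$ is isomorphic to a field in the list, of the same characteristic as $F$, and Proposition~\ref{prop:specialize} applies.\hfill\qed

\begin{remark}
Both features of the test fields matter. By \cite[Theorem 2]{MS20b}, there are groups of order $p^4$ which are related over $\Q(t_1,t_2,\ldots)$ but not over $\Q(\zeta_p)$. By Corollary~\ref{cor:GMR}, there are groups which are related over all finite fields of characteristic $2$ but not over $\F_2(t_1,t_2)$.
\end{remark}

\begin{remark}
We do not know whether Theorem 1 extends to $p$-groups of derived length at least three. By Theorem 2, over $\overline{\F}_p(t_1,t_2,\ldots)$ this is precisely the question whether a graded isomorphism $\overline{\F}_pG\cong\overline{\F}_pH$ forces $G\cong H$. A negative answer would require a counterexample to the (MIP) in which $G/G''\cong H/H''$. Our results do not decide the ordinary (MIP) for odd $p$.
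\end{remark}

\end{document}
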